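\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
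\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title[Gabber's lemma for wild actions]{Gabber's lemma for wild actions and for group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, of order possibly divisible by the characteristic, acting on a smooth scheme $X$ over a field, and let $Z$ be an invariant closed subscheme. We give necessary and sufficient conditions for $(X,Z)$ to admit an equivariant Gabber presentation at a given point, with a given representation $V$ as fiber. At a closed point over a perfect field, they say that $V$ is a formal direct factor of $X$, and that $Z$ has large enough codimension in the loci along which the subgroups of the stabilizer act isotrivially. We also prove that, over any field, the equivariant Gabber lemma holds for an affine algebraic group scheme if and only if that group scheme is $\mu_{p^r}$ for some prime $p$.
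\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We determine when a pair of schemes with an action of a finite group has a presentation in the sense of Gabber's lemma. The order of the group need not be invertible, and the action need not be locally linearizable. We also find all the affine algebraic group schemes, over any field, for which such presentations always exist.

\subsection{Gabber's presentation lemma}

Let $Z$ be a nowhere dense closed subscheme of a smooth scheme $X$ over a field. Gabber's lemma \cite[Lemma 3.1]{Gabber} provides, near any point of $Z$, an \'etale morphism $X\to W\times\AA^1$ which embeds $Z$ as a closed subscheme finite over $W$, and which sends no other point to the image of $Z$. It is the geometric input for the exactness of Gersten complexes \cite{CTHK}. Gabber worked over infinite fields, and finite fields were treated in \cite{HK}. Nisnevich-local versions over a base were obtained in \cite{SS}, in \cite{DHKY} and, for an arbitrary base, in \cite[Corollary 2.2]{BK}.

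\subsection{The equivariant setting}

Let $G$ be an affine group scheme of finite type over a field $k$. If $z$ is a point of a $G$-scheme $X$, let $Gz$ be the image of $G\times\Spec\kappa(z)\to X$. An \emph{equivariant Nisnevich neighborhood} of $Gz$ is an equivariant \'etale morphism $X'\to X$, with a point $z'$ above $z$, such that $Gz'\to Gz$ is bijective and induces isomorphisms of residue fields.

\begin{definition}\label{def:presentation}
A \emph{$G$-pair} $(X,Z)$ consists of a smooth $k$-scheme $X$ with a $G$-action and a nowhere dense invariant closed subscheme $Z$. Let $z\in Z$ and let $V$ be a representation of $G$. A \emph{$V$-presentation} of $(X,Z)$ at $z$ consists of an equivariant Nisnevich neighborhood $X'\to X$ of $Gz$, a smooth $G$-scheme $W$, and an equivariant morphism $\varphi=(\psi,\nu)\colon X'\to W\times\AA(V)$ such that, for $Z'=Z\times_XX'$:
\begin{itemize}
\item[\cond{P1}] $\varphi$ is \'etale;
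\item[\cond{P2}] $\varphi|_{Z'}$ is a closed immersion;
\item[\cond{P3}] $\psi|_{Z'}$ is finite;
\item[\cond{P4}] $\varphi^{-1}(\varphi(Z'))=Z'$.
\end{itemize}
We say that \emph{Gabber's lemma holds for $G$} if every $G$-pair admits, at every point of $Z$, a $V$-presentation for some $V$ of dimension one.
\end{definition}

For finite abelian groups and $\dim V=1$, this is the notion of presentation used by Bachmann \cite{Bachmann} and Belfiori \cite{Belfiori}. Bachmann proved Gabber's lemma for $C_2$ over infinite fields of characteristic different from $2$. The closest result to ours is the following.

\begin{theorem}[Belfiori \cite{Belfiori}]\label{thm:belfiori}
Let $G$ be a finite abelian group, and let $k$ be an infinite perfect field with a primitive root of unity of order the exponent of $G$. Then Gabber's lemma holds for $G$ if and only if $G$ is cyclic of prime-power order. In that case one can arrange that $V$ is trivial or that $\psi$ has an equivariant section.
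\end{theorem}

Both papers assume that $|G|$ is invertible in $k$, and both use this to linearize the action.

\subsection{Main theorems}

Let $G$ be any finite group, $(X,Z)$ a $G$-pair, $z\in Z$ a point, and $V$ a representation of any dimension. Let $H$ be the geometric stabilizer of $z$. Choose an uncountable algebraically closed extension $\Omega$ of $\kappa(z)$, and let $\bar z\in X(\Omega)$ be the resulting point. For a subgroup $K\subseteq H$, define the \emph{isotrivial locus}
\[
\Sigma_K=\bigl\{x\in X^K(\Omega)\ \big|\ \hO_{X_\Omega,x}\simeq\hO_{X_\Omega,\bar z}\text{ as $\Omega$-algebras with $K$-action}\bigr\}.
\]
Near $\bar z$ it is a smooth subvariety (Proposition \ref{prop:isotrivial}), although $X^K$ may be singular and of larger dimension.

\begin{theorem}\label{thm:geometric}
Let $k$ be a perfect field and let $G$ be any finite group. Assume that $z$ is closed or that $V^H=0$. Then $(X,Z)$ admits a $V$-presentation at $z$ if and only if the following hold.
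\begin{itemize}
\item[\cond{C1}] There is an $H$-equivariant isomorphism of $\Omega$-algebras $\hO_{X_\Omega,\bar z}\simeq B[[V^\vee]]$, for some complete local $\Omega$-algebra $B$ with an $H$-action.
\item[\cond{C2}] For every subgroup $K\subseteq H$,
\[
\dim_{\bar z}\Sigma_K-\dim_{\bar z}(Z_\Omega\cap\Sigma_K)\ \geq\ \dim V^K .
\]
\end{itemize}
In that case there is a $V$-presentation in which $\psi$ has an equivariant section.
\end{theorem}

If $\dim V=1$, condition \cond{C2} says only that $Z$ does not contain the germ of $\Sigma_K$, where $K$ is the kernel of $H$ on $V$. Example \ref{ex:wild} shows that \cond{C1} cannot be read from the tangent representation, that $\Sigma_K$ cannot be replaced by $X^K$, and that the theorem fails over imperfect fields. There is nevertheless a criterion with no hypothesis on the field or on the point. In it, \cond{C2} is replaced by the possibility of moving $z$ off $Z$ in a formal family of $K$-equivariant automorphisms.

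\begin{theorem}\label{thm:general}
Let $k$ be any field, $G$ any finite group and $z$ any point of $Z$. Then $(X,Z)$ admits a $V$-presentation at $z$ if and only if the following hold.
\begin{itemize}
\item[\cond{D1}] The pair $(X,\overline{Gz})$, with the reduced structure on $\overline{Gz}$, admits a $V$-presentation at $z$.
\item[\cond{D2}] For every subgroup $K\subseteq H$ there are a finite \'etale local $\hO_{X,z}$-algebra $A$, with residue field $L'$, and a $K$-equivariant $k$-algebra homomorphism
\[
\alpha\colon A\longrightarrow A[[t_1,\dots,t_m]],\qquad m=\dim V^K,
\]
with constant term the identity, such that the image under $\alpha$ of the ideal of $Z$ generates an ideal of finite colength in $L'[[t_1,\dots,t_m]]$.
\end{itemize}
If $k$ is perfect, \cond{D2} may be replaced by \cond{C2}.
\end{theorem}

In \cond{D2}, the group $K$ fixes the $t_i$, and acts on $A$ by the unique extension of its action which is trivial on $L'$. Condition \cond{D1} does not involve $Z$. We do not give a more explicit form of it outside the situation of Theorem \ref{thm:geometric}.

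Our last result removes all the hypotheses from Theorem \ref{thm:belfiori}, and extends it to groups which need not be finite or reduced.

\begin{theorem}\label{thm:classification}
Let $G$ be an affine group scheme of finite type over any field $k$. Then Gabber's lemma holds for $G$ if and only if $G\simeq\mu_{p^r}$ for some prime $p$ and some $r\geq0$.
\end{theorem}

The prime $p$ may be the characteristic of $k$. We prove the positive statement over an arbitrary base scheme and in every codimension (Theorem \ref{thm:mu}).

\subsection{Proof-sketch of the main theorems}

Given an equivariant \'etale morphism $X\to W\times\AA(V)$, we look for a $G$-equivariant formal automorphism of $X$ which makes $Z$ quasi-finite over $W$. We build it one stabilizer $K$ at a time. Condition \cond{D2} supplies families of automorphisms which are only $K$-equivariant. They cannot be summed over $G/K$, and the composite of their conjugates depends on an ordering of $G/K$, so it is not $G$-equivariant.

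The key step is a transfer for such families (Proposition \ref{prop:transfer}). We attach the conjugates to distinct points of an auxiliary projective line, and solve the resulting Birkhoff factorization problem. The solution is unique, hence equivariant, and no division by $|G|$ occurs. The same transfer descends the product decomposition \cond{C1} from an \'etale neighborhood to a Nisnevich neighborhood. Artin approximation then makes the formal data algebraic.

Several ingredients come from elsewhere. The passage from a quasi-finite projection to a presentation follows \cite{Bachmann} and \cite{Belfiori}; see also \cite{BK}. The loci $\Sigma_K$ are equivariant analogues of the isosingular loci of Ephraim \cite{Ephraim} and Chiu--Hauser \cite{CH}. The recursion which solves the factorization problem is the classical one for filtered algebras, as in \cite{Atkinson}.

\subsection{Outline of the paper}

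In \S\ref{sec:failure} we prove the negative half of Theorem \ref{thm:classification} and give wild examples. The transfer is constructed in \S\ref{sec:isotopies}, and isotrivial loci are studied in \S\ref{sec:loci}. We construct \'etale morphisms in \S\ref{sec:etale} and quasi-finite morphisms in \S\ref{sec:quasifinite}, and improve them to presentations in \S\ref{sec:improving}. The main theorems are proved in \S\ref{sec:proofs}.

\subsection{Notation and conventions}

Schemes are separated and representations are finite-dimensional. We write $\AA(V)=\Spec\Sym(V^\vee)$ and $A[[V^\vee]]=\prod_nA\otimes_k\Sym^n(V^\vee)$, with the diagonal action. For a finite group $G$, the set-theoretic stabilizer of $z$ is $S_z$. The geometric stabilizer, or inertia group, is the kernel of $S_z$ on $\kappa(z)$. Fixed loci are scheme-theoretic. If $X'\to X$ is equivariant and \'etale, then $X'^K$ is open in the preimage of $X^K$.

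If a finite locally free group scheme $G$ acts on an affine scheme $X$, then $X\to X/G=\Spec\cO(X)^G$ is integral and its fibers are the orbits \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}. Hence every orbit has a basis of invariant affine open neighborhoods. To \emph{shrink} $X$ means to pass to one of these. The \'etale and quasi-finite loci of an equivariant morphism are open and invariant.

\section{Failure outside the case of \texorpdfstring{$\mu_{p^r}$}{roots of unity}}\label{sec:failure}

The second pair in the next proof is Belfiori's union of two axes \cite{Belfiori}.

\begin{theorem}\label{thm:failure}
If Gabber's lemma holds for an affine group scheme $G$ of finite type over $k$, then $G\simeq\mu_{p^r}$ for some prime $p$ and some $r\geq0$.
\end{theorem}

\begin{proof}
Let $E\neq0$ be a representation, and take a $V$-presentation of $(\AA(E),\{0\})$ at the origin, with $\dim V=1$. The point $z'$ is an invariant open rational point of the fiber of $X'$ over $0$, so it is fixed by $G$. Its image $(w,v)$ is therefore a fixed rational point, and $E\simeq T_wW\oplus V$. By induction on the dimension, every representation is a sum of characters. Thus $G$ is diagonalizable, with finitely generated character group $M$.

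Let $a,b\in M$. Give $k[x,y]$ the grading with $\deg x=a$ and $\deg y=b$, and take a presentation of $(\AA^2,\{xy=0\})$ at the origin, again with $\dim V=1$. The fiber $C$ of $\psi$ through $z'$ is a smooth invariant curve. The maximal ideal $\fm$ of $\cO_{C,z'}$ is generated by $x$ and $y$, and $xy\neq0$ in this ring by \cond{P3}. Suppose that $x$ is a uniformizer and that $y$ has order $j\geq1$. Then $y$ and $x^j$ both span $\fm^j/\fm^{j+1}$, so $b=ja$.

Hence, of any two elements of $M$, one is a positive multiple of the other. Taking one of them to be $0$ shows that $M$ is torsion, hence finite. Its cyclic subgroups are totally ordered, so $M$ is cyclic of prime-power order.
\end{proof}

\begin{example}\label{ex:wild}
Let $k$ have characteristic $p>0$. For a polynomial $F(y)$, let $G=C_p$ act on $X=\AA^1\times\AA^d$ by $\sigma(x,y)=(x+F(y),y)$, so that $X^G=\{F=0\}$. Let $z$ be the origin and let $V$ be the trivial line. In each of the following cases $T_zX$ is a trivial representation, and $Z$ has positive codimension in both $X$ and $X^G$. In none of them is there a $V$-presentation at $z$.

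(1) Take $d=1$, $F=y^n$ with $n\geq2$, and $Z=\{z\}$. In a presentation, $X'^G$ would be \'etale over $W^G\times\AA^1$. Hence $\nu\in k[[x,y]]$ would restrict to an \'etale function on the line $y=0$. But $\sigma\nu=\nu$ gives $y^n\,\partial\nu/\partial x\in(y^{2n})$, so $\partial\nu/\partial x$ vanishes on that line. Here \cond{C2} holds, since translations in $x$ commute with $\sigma$. Note that the action agrees with the trivial one to order $n-1$.

(2) Take $d=3$, $F=y_1y_2$ and $Z=\{y_1=y_2=0\}$. The coordinate $y_3$ gives \cond{C1}. The set $Z$ is the nonregular locus of $X^G$. In a presentation, $X'^G\to W^G$ would be smooth of relative dimension one, so this locus would be a union of fibers. This contradicts \cond{P3}.

(3) Suppose that $a\in k\setminus k^p$, and replace $F$ in (2) by $y_1^p+ay_2^p$. Again $Z$ is the nonregular locus of $X^G$, so there is no presentation. Over $\Omega$, however, translations along the hyperplane $y_1+a^{1/p}y_2=0$ commute with $\sigma$. Thus both \cond{C1} and \cond{C2} hold.
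\end{example}

\section{Preliminaries on isotopies}\label{sec:isotopies}

From here through Proposition \ref{prop:moving}, $G$ is a finite group.

\begin{definition}
Let $A$ be a $k$-algebra and $E$ a finite-dimensional vector space. An \emph{isotopy} of $A$ \emph{with parameters in $E$} is a $k$-algebra homomorphism $\alpha\colon A\to A[[E^\vee]]$ whose constant term is the identity. We write $\alpha(a;t)$ when we wish to substitute for the variable $t\in E$. If a group acts on $A$ and on $E$, we may ask that $\alpha$ be equivariant. When the target is written $A[[t_1,\dots,t_m]]$, the action on the variables is trivial.
\end{definition}

Isotopies are the same as multivariate Hasse--Schmidt derivations; see \cite{Narvaez}. They extend uniquely along localizations and \'etale homomorphisms, and to the completion of a noetherian local ring. By uniqueness, these extensions preserve equivariance.

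\begin{example}\label{ex:translation}
Let $X\to W\times\AA(V)$ be \'etale and $K$-equivariant, and let $x\in X$ satisfy $Kx=\{x\}$. The translations of $\AA(V)$ lift to a $K$-equivariant isotopy of $\hO_{X,x}$ with parameters in $V$. We call it the \emph{translation isotopy}.
\end{example}

\begin{situation}\label{sit:local}
Let $X$ be a smooth affine $G$-scheme and let $z$ be a point with $Gz=\{z\}$. Write $H$ for its inertia group, $L$ for its residue field, and $(\hO,\fm)$ for its completed local ring.

For a finite separable extension $L'/L$, let $\hO_{L'}$ be the finite \'etale local $\hO$-algebra with residue field $L'$. Compatible automorphisms of $\hO$ and $L'$ determine a unique automorphism of $\hO_{L'}$. So if $L'/L^G$ is Galois, which we can arrange by enlarging $L'$, the group
\[
\tG=G\times_{\Gal(L/L^G)}\Gal(L'/L^G)
\]
acts on $\hO_{L'}$. The inertia group of the closed point is $H$. The kernel $\Gamma=\Gal(L'/L)$ of $\tG\to G$ has ring of invariants $\hO$.
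\end{situation}

\begin{lemma}\label{lem:artin}
In Situation \ref{sit:local}, let $Y$ be an affine $G$-scheme of finite type and let $\theta\colon\cO(Y)\to\hO$ be an equivariant $k$-algebra homomorphism. For every $r\geq1$ there are an affine equivariant Nisnevich neighborhood $X'$ of $z$ and an equivariant morphism $f\colon X'\to Y$ with $f^*\equiv\theta\pmod{\fm^r}$.
\end{lemma}

\begin{proof}
Put $R=\cO(X)$. Consider the functor which sends an $R^G$-algebra $R'$ to the set of equivariant $k$-algebra homomorphisms $\cO(Y)\to R\otimes_{R^G}R'$. It commutes with filtered colimits. The ring $R^G$ is of finite type over $k$, the ring $R$ is finite over $R^G$, and $z$ is the only point above its image $y\in X/G$. Hence $\hO=R\otimes_{R^G}\hO_{X/G,y}$.

By Artin's theorem \cite[Theorem 1.12]{Artin}, a point of such a functor over $\hO_{X/G,y}$ agrees, to any prescribed order, with a point over an affine Nisnevich neighborhood $U$ of $y$. Take $X'=X\times_{X/G}U$.
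\end{proof}

We now construct the transfer. For a representation $E$ of $G$, let $G$ act on $\bigoplus_{i\in G/K}E$ by permuting the summands and acting on each.

\begin{proposition}\label{prop:transfer}
Let $G$ act on a $k$-algebra $A$, let $E$ be a representation of $G$, and let $K\subseteq G$ be a subgroup. Let $\alpha$ be a $K$-equivariant isotopy of $A$ with parameters in $E$, and let $u\in A^K$ be a unit. For $i=gK$ put
\[
\alpha_i=g\alpha g^{-1},\qquad u_i=gu,\qquad b_i=-u_i^{-1}\prod_{j\neq i}(u_i-u_j).
\]
Then there is a $G$-equivariant isotopy $\beta$ of $A$, with parameters $(t_i)\in\bigoplus_{i\in G/K}E$, such that for every $i$ and every $a\in A$,
\[
\beta(a)\big|_{t_j=0\text{ for all }j\neq i}=\alpha_i(a;b_it_i).
\]
\end{proposition}

\begin{proof}
Let $P$ be the polynomial ring over $k$ in variables $U_i$, $i\in G/K$, and let $\lambda$ be one more variable. Put
\[
\Delta_i=\prod_{j\neq i}(U_i-U_j),\qquad y_i=\frac{\Delta_i}{\lambda-U_i},\qquad Q=P[y_i\mid i\in G/K].
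\]
For $i\neq j$ we have
\[
y_iy_j=\frac{\Delta_j}{U_i-U_j}\,y_i-\frac{\Delta_i}{U_i-U_j}\,y_j,
\]
and both coefficients lie in $P$. Together with the uniqueness of partial fractions, this gives
\begin{equation}\label{eq:partial}
Q=P\oplus\bigoplus_iy_iP[y_i].
\end{equation}
Let $\pi_\infty$ and $\pi_i$ be the projections onto these summands. The map $\pi_\infty$ is evaluation at $\lambda=\infty$, so it is a ring homomorphism. The kernel of $\pi_i$ consists of the elements with no pole at $\lambda=U_i$, so it is a subring.

Let $\mathcal A$ be the ring of power series in all the $t_i$ with coefficients in $A\otimes_kQ$. Extend the projections to $\mathcal A$ coefficientwise; the two properties just stated persist. Let $\gamma_i$ be the continuous endomorphism of $\mathcal A$ which fixes $Q$ and all the variables, and sends $a\in A$ to $\alpha_i(a;y_it_i)$. It is the identity on the graded ring of the $t$-adic filtration, so it is an automorphism. For the same reason the additive map
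\[
\pi_\infty+\sum_i\pi_i\gamma_i^{-1}\colon\mathcal A\longrightarrow\mathcal A
\]
is bijective. By \eqref{eq:partial}, for each $a\in A$ there is therefore a unique $\Phi(a)\in\mathcal A$ with
\begin{equation}\label{eq:birkhoff}
\pi_\infty\Phi(a)=a,\qquad \gamma_i^{-1}\Phi(a)\in\ker\pi_i\quad\text{for all }i.
\end{equation}

Sums and products of solutions of \eqref{eq:birkhoff} are solutions. Hence $\Phi$ is a $k$-algebra homomorphism, and the constant term of $\Phi(a)$ is $a$. Let $G$ act on $\mathcal A$ through its actions on $A$ and on the parameters, and by permuting the $U_i$. Then $g\gamma_ig^{-1}=\gamma_{gi}$ and $g\pi_ig^{-1}=\pi_{gi}$, and $g$ commutes with $\pi_\infty$. By uniqueness, $\Phi$ is $G$-equivariant.

Fix $i$ and set $t_j=0$ for $j\neq i$. Then $\gamma_j$ becomes the identity for $j\neq i$. The nonconstant terms of $\gamma_i(a)$ have coefficients in $A\otimes y_iP[y_i]$, so $\gamma_i(a)$ solves \eqref{eq:birkhoff}. Uniqueness also holds in this quotient of $\mathcal A$. Thus $\Phi(a)$ becomes $\alpha_i(a;y_it_i)$.

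Finally, as the $u_i$ are units, the substitution $U_i\mapsto u_i$, $\lambda\mapsto0$ defines an equivariant homomorphism $A\otimes Q\to A$. It sends $y_i$ to $b_i$. Applying it to the coefficients of $\Phi$ gives $\beta$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $G$ act on a noetherian local $k$-algebra $A$, and let $\alpha\colon A\to A[[t_1,\dots,t_m]]$ be a $K$-equivariant isotopy. There is a $G$-equivariant isotopy $\beta\colon A\to A[[T_1,\dots,T_N]]$ with the following property. For every nonmaximal prime $\fp$ with inertia group $K$, some linear substitution defines a surjection $\kappa(\fp)[[T]]\to\kappa(\fp)[[t]]$ which sends the image of $\beta(a)$ to the image of $\alpha(a)$, for all $a\in A$.
\end{corollary}

\begin{proof}
Let $o\in G/K$ be the trivial coset. For a unit $u\in A^K$, write $b(u)$ for the element $b_o$ of Proposition \ref{prop:transfer}. We first show that, for $\fp$ as in the statement, some $b(u)$ lies outside $\fp$.

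Let $\chi\colon A\to\kappa(\fp)$ be the residue map. Two homomorphisms from $A$ to a field which agree on $A^K$ differ by an element of $K$ \cite[V, \S2, no.~2, Corollary to Theorem 2]{Bourbaki}. Since the inertia group of $\fp$ is $K$, the $A^G$-linear map $u\mapsto\chi(gu-u)$ is nonzero on $A^K$ for each $g\notin K$. The domain $\chi(A^G)$ is not a field, because $A/\fp$ is integral over it, so it is infinite. Hence some $u\in A^K$ lies outside the kernels of all these maps. Replacing $u$ by $u+1$ if necessary, we may take it to be a unit. Then $b(u)\notin\fp$.

For any unit $u\in A^K$, take the isotopy of Proposition \ref{prop:transfer} and substitute
\[
t_i=\sum_{0\leq l<[G:K]}u_i^l\,T^{(l)},
\]
where each $T^{(l)}$ is an $m$-tuple of invariant variables. This gives a $G$-equivariant isotopy $\beta_u$. Suppose that $b(u)\notin\fp$. Then there is a polynomial $\sum c_l\lambda^l$ over $\kappa(\fp)$, of degree less than $[G:K]$, which vanishes at $\chi(u_i)$ for $i\neq o$ and takes the value $\chi(b(u))^{-1}$ at $\chi(u)$. The substitution $T^{(l)}=c_lt$ is surjective and carries $\beta_u$ to $\alpha$.

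Finitely many $b(u)$ generate the ideal generated by all of them. Let $\beta$ be the composite of the corresponding $\beta_u$, taken with disjoint sets of variables and extended coefficientwise. Each $\beta_u$ is recovered from $\beta$ by setting the other variables equal to zero.
\end{proof}

\section{Isotrivial loci}\label{sec:loci}

In this section we show that \cond{C2} implies \cond{D2} over a perfect field. Part (1) below is the equivariant counterpart of a theorem of Chiu and Hauser \cite{CH}.

\begin{proposition}\label{prop:isotrivial}
Let a finite group $K$ act on a smooth affine scheme $Y$ over an uncountable algebraically closed field $\Omega$. Let $y\in Y^K(\Omega)$, and let $\Sigma$ be the set of $x\in Y^K(\Omega)$ for which $\hO_{Y,x}$ and $\hO_{Y,y}$ are equivariantly isomorphic over $\Omega$.
\begin{enumerate}
\item $\Sigma$ is the set of points of a smooth locally closed subvariety.
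\item Let $Z\subseteq Y$ be closed, with $y\in Z$, and let $0\leq m\leq\dim_y\Sigma-\dim_y(Z\cap\Sigma)$. There are an affine equivariant \'etale morphism $U\to\AA^m\times Y$, with a fixed point above $(0,y)$, and an equivariant morphism $a\colon U\to Y$ with the following properties. On the fiber $U_0$ over $0\in\AA^m$, the morphism $a$ is the projection to $Y$; and the projection $a^{-1}(Z)\to Y$ is quasi-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a model $Y_0$ of $Y$, of the action and of $y$ over a countable algebraically closed subfield $k_0$. Let $x\in\Sigma$. Lemma \ref{lem:artin} with $r=2$ gives two equivariant \'etale morphisms $f,f'\colon Y'\to Y$ and a fixed point $y'\in Y'(\Omega)$, with $f(y')=y$ and $f'(y')=x$. These data spread out over a smooth integral affine $k_0$-scheme $P$ with $\cO(P)\subset\Omega$. The point $y$ spreads out to a constant section, and $x$ to a morphism $b\colon P\to Y_0$. Then
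\[
x\in b(P(\Omega))\subseteq\Sigma .
\]
So $\Sigma$ is a union of constructible sets defined over $k_0$.

Let $\Sigma^{(r)}$ be the set of $x\in Y^K(\Omega)$ for which $\cO_{Y,x}/\fm_x^r$ and $\cO_{Y,y}/\fm_y^r$ are equivariantly isomorphic. The algebras $\cO_{Y,x}/\fm_x^r$ are the fibers of a finite locally free algebra with $K$-action on $Y_0^K$. Thus $\Sigma^{(r)}$ is the image of a scheme of isomorphisms of finite type, and is constructible and defined over $k_0$.

Suppose that $x$ lies in every $\Sigma^{(r)}$. The isomorphisms of each order form a torsor under an algebraic group. Their images in a fixed order form a descending chain of cosets of closed subgroups, which stabilizes. The inverse limit is therefore nonempty, and $x\in\Sigma$. So the complement of $\Sigma$ is also a union of constructible sets defined over $k_0$.

The map $Y(\Omega)\to Y_0$ is surjective, and $Y_0$ is compact in the constructible topology. Hence $\Sigma$ is a finite union of sets $b(P(\Omega))$, and in particular it is constructible. It is thus a smooth closed subvariety in a neighborhood of at least one of its points. For $f,f'$ as above, the sets $f^{-1}(\Sigma)$ and $f'^{-1}(\Sigma)$ agree near $y'$. Consequently $\Sigma$ is locally closed and smooth, of constant dimension, at all its points.

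(2) One of the finitely many morphisms $b\colon P_\Omega\to\Sigma$ dominates a component of $\Sigma$, so it is flat at some $p_0\in P(\Omega)$. On henselian germs, the corresponding family $f'f^{-1}$ gives an equivariant morphism
\[
F\colon(P_\Omega\times Y,(p_0,y))\longrightarrow(Y,b(p_0)).
\]
Here $F(-,y)=b$, and $F_0=F(p_0,-)$ is an isomorphism which matches the germs of $\Sigma$. Put $a=F_0^{-1}F$. Then $a(p_0,-)$ is the identity, and $a(-,y)$ is a flat morphism $(P_\Omega,p_0)\to(\Sigma,y)$. The preimage of $Z$ under the latter has codimension at least $m$. So some smooth germ of dimension $m$ in $(P_\Omega,p_0)$ meets this preimage only in $p_0$.

Identify that germ with $(\AA^m,0)$ and restrict $a$ to it. The result is defined on an affine equivariant \'etale neighborhood $U$ of $(0,y)$. The two required properties hold near the base point, hence everywhere after shrinking $U$.
\end{proof}

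\begin{remark}\label{rem:specialize}
We will twice use the following specialization. In Situation \ref{sit:local}, assume that $k$ is perfect, and let $K\subseteq H$. Consider a finite diagram of affine $K$-schemes of finite type over $\Omega$, containing an \'etale morphism $U_0\to X_\Omega$ and a fixed point $u\in U_0(\Omega)$ above $\bar z$.

The diagram is defined over a finitely generated $k$-subalgebra of $\Omega$, and we may assume that its smooth, \'etale and quasi-finite arrows keep these properties \cite[8.10.5 and 17.7.8]{EGA}. Reduce modulo a maximal ideal of this subalgebra. The residue field is finite and separable over $k$, so the new scheme $U_0$ is \'etale over $X$. The new point $u\in U_0^K$ lies above a specialization of $z$. Since $U_0^K\to X^K$ is \'etale, $u$ has a generization $u'\in U_0^K$ above $z$, and $u'=u$ if $z$ is closed. For $L'=\kappa(u')$, we have $\hO_{U_0,u'}=\hO_{L'}$ as rings with $K$-action.
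\end{remark}

\begin{corollary}\label{cor:C2D2}
In Situation \ref{sit:local}, if $k$ is perfect, then \cond{C2} implies \cond{D2}.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:isotrivial}(2) to $X_\Omega$ with $m=\dim V^K$, and specialize as in Remark \ref{rem:specialize}. The ring $\hO_{U,u'}$ is finite \'etale over $\hO[[t_1,\dots,t_m]]$ with residue field $L'$, so it is $\hO_{L'}[[t]]$. The homomorphism $a^*\colon\hO\to\hO_{L'}[[t]]$ is the inclusion modulo $t$. It therefore extends uniquely to a $K$-equivariant isotopy $\alpha$ of $\hO_{L'}$. The quotient of $L'[[t]]$ which occurs in \cond{D2} is the completed local ring at $u'$ of a fiber of $a^{-1}(Z)\to X$. Hence it has finite length.
\end{proof}

\section{Constructing equivariant \'etale morphisms}\label{sec:etale}

We now turn \cond{C1} into an \'etale morphism defined on a Nisnevich neighborhood. Let $A$ be a noetherian local $k$-algebra with maximal ideal $\fm_A$ and residue field $\kappa$, and put $\Theta=(\fm_A/\fm_A^2)^\vee$. An element $\nu\in\fm_A\otimes V$ induces a linear map $\eta_\nu\colon\Theta\to V_\kappa$. The linear term of an isotopy $\beta$ with parameters in $V$ is a derivation $A\to A\otimes V^\vee$, and induces a linear map $\xi_\beta\colon V_\kappa\to\Theta$. We call $(\nu,\beta)$ a \emph{splitting pair} if $\eta_\nu\xi_\beta$ is invertible.

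The next lemma is a variant of Zariski's lemma on derivations and formal products.

\begin{lemma}\label{lem:splitting}
In Situation \ref{sit:local}, suppose that $\hO$ has a $G$-equivariant splitting pair $(\nu,\beta)$. Then there are an affine equivariant Nisnevich neighborhood $(X',z')$ of $z$, a smooth affine $G$-scheme $W$, and an equivariant \'etale morphism $X'\to W\times\AA(V)$, such that $z'$ maps to $0\in\AA(V)$ and is closed in its fiber over $W$.
\end{lemma}

\begin{proof}
Changing $\nu$ modulo $\fm^2$ does not change $\eta_\nu$. By Lemma \ref{lem:artin} we may thus assume that $\nu$ is an equivariant morphism $X\to\AA(V)$ with $\nu(z)=0$. Since $\eta_\nu\xi_\beta$ is invertible, the differentials over $k$ of the coordinates of $\nu$ are independent at $z$. After shrinking $X$, the morphism $\nu$ is smooth, and so is $W=\nu^{-1}(0)$.

The composite
\[
\hO\xrightarrow{\ \beta\ }\hO[[V^\vee]]\longrightarrow\hO_{W,z}[[V^\vee]]
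\]
is an equivariant local homomorphism of complete regular local rings. It is the identity on residue fields. It is bijective on cotangent spaces, again because $\eta_\nu\xi_\beta$ is invertible. Hence it is an isomorphism, and its inverse restricts to an equivariant section of $\hO\to\hO_{W,z}$.

By Lemma \ref{lem:artin}, this section is approximated modulo $\fm^2$ by an equivariant morphism $\psi\colon X'\to W$. On $W\times_XX'$, the morphism $\psi$ agrees with the projection to first order at $z'$, so it is \'etale there. Thus $(\psi,\nu)$ is \'etale at $z'$, and everywhere after shrinking. The point $z'$ is rational in its fiber over $W$.
\end{proof}

\begin{proposition}\label{prop:etale}
In Situation \ref{sit:local}, let $k$ be perfect, and assume that $z$ is closed or that $V^H=0$. If \cond{C1} holds, then so does the conclusion of Lemma \ref{lem:splitting}.
\end{proposition}

\begin{proof}
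The ring $B[[V^\vee]]$ has an $H$-equivariant splitting pair, given by the coordinates of $V$ and by translation. Apply Lemma \ref{lem:splitting} to $X_\Omega$ and $H$, and specialize as in Remark \ref{rem:specialize}. We obtain $H$-equivariant \'etale morphisms from a scheme $U_0$ to $X$ and to $W\times\AA(V)$, and a point $u'\in U_0^H$ above $z$. This point maps to $0\in\AA(V)$, either because $u'=u$ or because $V^H=0$. By Example \ref{ex:translation}, $A=\hO_{L'}$ has an $H$-equivariant splitting pair $(\nu,\alpha)$. Writing $\eta=\eta_\nu$ and $\xi=\xi_\alpha$, we have $\eta\xi=1$.

Enlarge $L'$ so that $\tG$ acts on $A$. It suffices to find a $\tG$-equivariant splitting pair of $A$: taking $\Gamma$-invariants then gives a $G$-equivariant splitting pair of $\hO$.

Let $L''$ be the residue field of $A^H$. As $H$ acts trivially on $L'$, the extension $L'/L''$ is purely inseparable. So $\tG/H$ acts faithfully on $L''$, and there is a unit $u\in A^H$ whose conjugates under $\tG/H$ have distinct residues. Apply Proposition \ref{prop:transfer} to $\alpha$, $u$ and $H\subseteq\tG$. The elements $b_i$ are units.

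Let $c,c'\in A^H\otimes_k\End_H(V)$, and write $\Tr=\sum_{g\in\tG/H}g$. The substitution $t_{gH}=b_{gH}^{-1}\,g(c)\,v$ gives a $\tG$-equivariant isotopy $\beta$ with parameter $v\in V$, and $\xi_\beta=\Tr(\xi c)$. The element $\nu'=\Tr(c'\nu)$ is $\tG$-invariant, and $\eta_{\nu'}=\Tr(c'\eta)$. We must choose the residues of $c$ and $c'$ so that
\begin{equation}\label{eq:unit}
\Tr(c'\eta)\,\Tr(\xi c)\quad\text{is invertible.}
\end{equation}

Suppose first that $L'$, and hence $L''$, is infinite. The determinant of $(\sum_g s'_g\,g\eta)(\sum_g s_g\,g\xi)$ is a polynomial in the variables $s_g,s'_g$, and it is nonzero because $\eta\xi=1$. The tuples $(gc)_g$ with $c\in L''$ are Zariski dense, by the algebraic independence of field automorphisms. So \eqref{eq:unit} holds for suitable scalars $c,c'$.

Suppose now that $L'$ is finite, so that $L''=L'$. Let $F$ be the fixed field of $\tG$, and let $\mathcal E$ be the $F$-algebra of $\tG$-equivariant endomorphisms of $V_{L'}$. By Galois descent, $\mathcal E\otimes_FL'=\End_H(V_{L'})$. The maps $\Tr(\xi c)$ form a right $\mathcal E$-module $M$, whose $L'$-span contains $\xi$. The maps $\Tr(c'\eta)$ form a left $\mathcal E$-module $M'$, whose $L'$-span contains $\eta$. Thus the pairing $M'\times M\to\mathcal E$ takes a unit value after extending scalars to $L'$.

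Modulo the radical of $\mathcal E$, this pairing is a product of pairings with values in matrix algebras $\mathrm{Mat}_n(F_1)$ over finite fields. By Morita equivalence, each factor sends two $n$-tuples of vectors to their Gram matrix for some $F_1$-bilinear pairing. It takes a unit value exactly when that bilinear pairing has rank at least $n$. Rank is unchanged by field extension. Hence $M'\times M\to\mathcal E$ already takes a unit value, which is \eqref{eq:unit}.
\end{proof}

\section{Constructing equivariant quasi-finite morphisms}\label{sec:quasifinite}

We will use the following consequence of Nakayama's lemma in a noetherian local ring $(B,\fn)$.
\begin{itemize}
\item[$(*)$] If an ideal contains $\fn^e$, it still contains $\fn^e$ after its generators are changed by elements of $\fn^{e+1}$.
\end{itemize}
The next lemma replaces generic choices of constants by high powers of a function, as in Nagata's proof of Noether normalization. It is what allows finite residue fields.

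\begin{lemma}\label{lem:graph}
Let $(B,\fn)$ be a complete noetherian local ring, $R\to B$ a ring homomorphism, and $\fa\subset R$ an ideal with $\sqrt{\fa B}=\fn$. Let $J\subseteq B[[T_1,\dots,T_N]]$ be an ideal, and write $J(\tau)\subseteq B$ for its image under $T\mapsto\tau$. Assume that every irreducible component of $V(J)$ which contains a nonclosed point of $V(T_1,\dots,T_N)$ has dimension at most $N$. Then for every $r\geq1$ there are $\tau_1,\dots,\tau_N\in\fa^r$ such that $B/J(\tau)$ has finite length.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $J'$ define the union of the components which meet $V(T_1,\dots,T_N)$ only in the closed point. Then $J'(0)$ has finite colength. By $(*)$, so does $J'(\tau)$ whenever the $\tau_i$ lie in a high enough power of $\fn$. After increasing $r$, we may therefore discard these components.

Let $\fq_1,\dots,\fq_s$ be the primes of the remaining components. None contains $\fn$, so none contains the image of $\fa$. By prime avoidance, some $a\in\fa$ lies outside all of them. Its image in the domain $B[[T]]/\fq_j$ is a nonzero nonunit, so its powers there are pairwise distinct. Hence there is $l\geq r$ with $T_N-a^l\notin\fq_j$ for every $j$. Substituting $T_N=a^l$ leaves a closed subset of $\Spec B[[T_1,\dots,T_{N-1}]]$ of dimension at most $N-1$, to which the inductive hypothesis applies.
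\end{proof}

\begin{proposition}\label{prop:moving}
In Situation \ref{sit:local}, let $Z\subset X$ be an invariant closed subscheme containing $z$ and satisfying \cond{D2}. Let $(\psi,\nu)\colon X\to W\times\AA(V)$ be equivariant and \'etale, with $W$ smooth and with $z$ closed in its fiber over $W$. Then there are an affine $G$-scheme $X'$, a point $z'$, and two morphisms $f_0,f\colon X'\to X$, each making $(X',z')$ an equivariant Nisnevich neighborhood of $z$, such that $\psi f_0\colon f^{-1}(Z)\to W$ is quasi-finite at $z'$.
\end{proposition}

\begin{proof}
Choose $L'$ Galois over $L^G$ such that all the isotopies in \cond{D2} are defined on $A=\hO_{L'}$. Let $\fz\subset A$ be the ideal of $Z$. Put $w=\psi(z)$ and $C=\psi^{-1}(w)$. For $K\subseteq H$ put
\[
B_K=A\big/\bigl(\fm_wA+(ga-a\mid g\in K,\ a\in A)\bigr).
\]
This ring is finite \'etale over $\hO_{C^K,z}$. The scheme $C^K$ is \'etale over $\AA(V^K)_{\kappa(w)}$, and $z$ is closed in it. So $B_K$ is regular of dimension $\dim V^K$.

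Call a $k$-automorphism of $A$ \emph{small} if it is $\tG$-equivariant and congruent to the identity modulo $\fm_A^2$. We claim that there is a small $\theta$ such that $B_K/\theta(\fz)B_K$ has finite length for every $K\subseteq H$.

\smallskip
\textbf{Step 1: reduction to one subgroup.} Small automorphisms form a group. Replacing $\fz$ by $\theta(\fz)$, and the isotopies by their conjugates, preserves \cond{D2}. Call $K$ \emph{good} if $B_K/\fz B_K$ has finite length. By $(*)$, good subgroups stay good if $\theta$ is the identity modulo $\fm_A^r$ with $r$ large. So let $K$ be maximal among the subgroups which are not good, and let $r\geq2$. It suffices to find a small $\theta$, congruent to the identity modulo $\fm_A^r$, which makes $K$ good.

Let $D$ be the set of nonclosed points of $\Spec(B_K/\fz B_K)$, viewed as primes of $A$. The inertia group of $\fp\in D$ lies between $K$ and $H$, and it is not good. By maximality it equals $K$.

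\smallskip
\textbf{Step 2: a dimension estimate.} Put $m=\dim V^K$, and let $\alpha\colon A\to A[[t_1,\dots,t_m]]$ be the isotopy given for $K$. By \cond{D2} and completeness, $A[[t]]/(\alpha(\fz))$ is finite over $A$. So each $t_i$ satisfies a monic equation over $A$ modulo $\alpha(\fz)$. It follows that $\alpha(\fz)$ generates an ideal of finite colength in $\kappa(\fp)[[t]]$, for every prime $\fp$.

Let $\beta\colon A\to A[[T_1,\dots,T_N]]$ be given by Corollary \ref{cor:transfer} for $K\subseteq\tG$. Put $R=B_K[[T]]$ and $J=\beta(\fz)R$. The nonclosed points of $V(J)\cap V(T)$ are the primes $\mathfrak P=(\fp,T)$ with $\fp\in D$. Fix one, and let $h$ be the height of $\fp$ in $B_K$.

The ring $R_{\mathfrak P}$ is regular of dimension $h+N$, and the completion of $R_{\mathfrak P}/\fp R_{\mathfrak P}$ is $\kappa(\fp)[[T]]$. By the choice of $\beta$, the quotient of $\kappa(\fp)[[T]]$ by $J$ and by $N-m$ linear forms has finite length. Therefore
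\[
\dim R_{\mathfrak P}/JR_{\mathfrak P}\leq h+N-m.
\]
So every minimal prime of $J$ contained in $\mathfrak P$ has height at least $m$. As $\dim R=m+N$, the corresponding component has dimension at most $N$.

\smallskip
\textbf{Step 3: the automorphism.} Apply Lemma \ref{lem:graph} to $A^{\tG}\to B_K$ and to the maximal ideal of $A^{\tG}$. We get invariant elements $\tau_i\in\fm_A^r$ for which $B_K/J(\tau)$ has finite length. Put $\theta(a)=\beta(a;\tau)$. This is an equivariant endomorphism of $A$, congruent to the identity modulo $\fm_A^r$. It is the identity on the associated graded ring, hence an automorphism. Since $\theta(\fz)B_K=J(\tau)$, the claim is proved.

\smallskip
\textbf{Step 4: approximation.} The automorphism of the claim restricts to a $G$-equivariant automorphism $\theta$ of $\hO=A^\Gamma$, congruent to the identity modulo $\fm^2$. Let $I\subset\cO(X)$ be the ideal of $Z$. Taking $K=\{1\}$, we find $e\geq1$ with
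\[
\fm^e\subseteq\theta(I)\hO+\fm_w\hO .
\]
Lemma \ref{lem:artin} gives a neighborhood $f_0\colon(X',z')\to(X,z)$ and an equivariant $f\colon X'\to X$ with $f^*\equiv\theta$ modulo $\fm^{e+1}$. Then $f^*\equiv f_0^*$ modulo $\fm^2$. So $f$ sends $z'$ to $z$ with trivial residue extension, and it is \'etale at $z'$. After shrinking $X'$, it is \'etale. By $(*)$, the point $z'$ is isolated in its fiber of $\psi f_0\colon f^{-1}(Z)\to W$.
\end{proof}

For $\mu_{p^r}$ the projection can be written down directly, over any base.

\begin{proposition}\label{prop:mu}
Let $q=p^r$, and let $\mu_q$ act on a smooth affine scheme $X$ over an affine scheme $S$. Let $Z\subset X$ be closed and invariant, and let $z\in Z$ lie above $s\in S$. Put $n=\dim_zX_s$, and let $\dim_zZ_s\leq d<n$. After shrinking $X$, there are sums of characters $V'$ and $V$, of ranks $d$ and $n-d$, and an equivariant morphism
\[
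(\psi,\nu)\colon X\longrightarrow\AA(V')\times_S\AA(V)
\]
which is \'etale at $z$, with $\psi|_Z$ quasi-finite at $z$. If $d=n-1$ and $q$ is invertible in $\kappa(s)$, we can arrange that $V$ is trivial or that $\nu(z)=0$.
\end{proposition}

\begin{proof}
The action is a $\mathbb Z/q$-grading of $A=\cO(X)$. Choose homogeneous elements $x_1,\dots,x_n$ whose differentials over $S$ form a basis at $z$. If $q$ is invertible in $\kappa(s)$, replace each $x_i$ with $x_i(z)\neq0$ by $x_i^q$. The differentials still form a basis, and now each $x_i$ is invariant or vanishes at $z$.

The subgroups of $\mathbb Z/q$ are totally ordered. So we can number the $x_i$ in such a way that, for $i\leq j$, there are integers $e_{ij}\geq1$ with $\deg x_i=e_{ij}\deg x_j$. Shrink $X$ so that $(x_1,\dots,x_n)$ is \'etale and $\dim Z_s\leq d$. Let $z_0$ be a closed point of $Z_s$ to which $z$ specializes, and let $w\in\AA^d_s$ be its image under $(x_1,\dots,x_d)$.

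Consider the functions
\[
\psi_i=x_i+\sum_{j=i}^nT_{ij}\,x_j^{e_{ij}}\qquad(1\leq i\leq d),
\]
depending on $N$ variables $T_{ij}$. Let $I\subseteq Z_s\times\AA^N$ be the preimage of the closed point $w$ under $(\psi_1,\dots,\psi_d)$. For $0\leq j\leq n$, consider the locus in $Z_s$ where $x_j$ is the last nonzero coordinate; for $j=0$ this means that all coordinates vanish. This locus has dimension at most $\min(j,d)$. Over it, the variables $T_{ij}$ move the first $\min(j,d)$ functions $\psi_i$ independently, so the fibers of $I$ have dimension at most $N-\min(j,d)$. Thus $\dim I\leq N$.

Let $\fa$ be the prime of $A_0$ below $z_0$. Since $A$ is integral over $A_0$, Lemma \ref{lem:graph} applies to $A_0\to\hO_{Z_s,z_0}$ and to the ideal of $I$. It gives values $T_{ij}\in\fa^2$ for which $\psi=(\psi_1,\dots,\psi_d)$ is quasi-finite on $Z$ at $z_0$. The function $\psi_i$ is homogeneous, and has the same value and differential at $z_0$ as $x_i$. Hence, for $\nu=(x_{d+1},\dots,x_n)$, the morphism $(\psi,\nu)$ is equivariant and \'etale at $z_0$. Both properties at $z_0$ are open, so they hold at $z$.
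\end{proof}

\section{Improving equivariant morphisms}\label{sec:improving}

In this section $G$ is a finite locally free group scheme over an affine scheme $S$. Neighborhoods and presentations are defined as before, with $S$ in place of $k$. We adapt the argument of \cite{Bachmann,Belfiori} to this generality, using Weil restriction to make \'etale neighborhoods equivariant.

\begin{lemma}\label{lem:weil}
Let $Y$ be a $G$-scheme and $U\to Y$ an affine \'etale morphism. There are an equivariant affine \'etale morphism $U^\natural\to Y$ and a $Y$-morphism $U^\natural\to U$ with the following properties.
\begin{enumerate}
\item If $T\to Y$ is equivariant, every lift $T\to U$ factors through an equivariant lift $T\to U^\natural$.
\item If $U\to Y$ is an isomorphism over each point of an orbit, then so is $U^\natural\to Y$.
\end{enumerate}
Moreover, every orbit in $Y$ has an affine equivariant Nisnevich neighborhood.
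\end{lemma}

\begin{proof}
A point of $U^\natural$ above $y\colon T\to Y$ is, by definition, a lift $f\colon G\times_ST\to U$ of $(g,t)\mapsto g\,y(t)$. This functor is the Weil restriction of an affine \'etale scheme along the finite locally free projection $G\times_SY\to Y$. So it is represented by an affine \'etale $Y$-scheme \cite[\S7.6]{BLR}. The action is $(hf)(g)=f(gh)$, and the morphism to $U$ is $f\mapsto f(1)$.

In (1), a lift $\sigma$ gives the equivariant lift $t\mapsto(g\mapsto\sigma(gt))$. In (2), each geometric point over the orbit has exactly one lift to $U^\natural$.

There are no specializations among the finitely many points of an orbit. So we can choose for each of them an affine open neighborhood which contains none of the others. If $U$ is the disjoint union of these, then $U^\natural$ is affine over $U$, hence affine, and (2) applies.
\end{proof}

\begin{proposition}\label{prop:improve}
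Let $X$ and $W$ be smooth affine $G$-schemes over $S$, let $Z\subset X$ be closed and invariant, and let $z\in Z$. Let $\varphi=(\psi,\nu)\colon X\to W\times_S\AA(V)$ be equivariant and \'etale at $z$, with $\psi|_Z$ quasi-finite at $z$. Then $(X,Z)$ admits a $V$-presentation at $z$. If $\nu(z)=0$, it admits one in which $\psi$ has an equivariant section.
\end{proposition}

\begin{proof}
Shrink $X$ so that $\varphi$ is \'etale and $\psi|_Z$ is quasi-finite. We will repeatedly make equivariant \'etale base changes on $W$ and pass to invariant open subschemes of $X$. We keep the notation, and write $w=\psi(z)$.

\smallskip
\textbf{Step 1.} We arrange that $Gz\to Gw$ is bijective with purely inseparable residue extensions.

Suppose first that $\nu(z)=0$. The scheme $W_1=\nu^{-1}(0)$ is \'etale over $W$ and contains $Gz$. Replace $W$ by $W_1$, and $X$ by $X\times_WW_1$ with the diagonal point above $z$. Now $\psi$ has an equivariant section $e$ with $e(w)=z$, and the assertion follows.

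In general, let $O$ be the fiber of $X\to X/G$ through $z$. It is a zero-dimensional $G$-scheme with underlying set $Gz$. For $x\in Gz$, choose an affine \'etale $U_x\to W$ with a point above $\psi(x)$ whose residue field is the separable closure of $\kappa(\psi(x))$ in $\kappa(x)$. Then $O\to W$ lifts to a radicial morphism $O\to U=\coprod U_x$. By Lemma \ref{lem:weil}(1), it lifts to an equivariant morphism $O\to U^\natural$, which is again radicial. Replace $W$ by $U^\natural$ and $X$ by $X\times_WU^\natural$. The equivariant lift of $O$ makes the latter a Nisnevich neighborhood of $Gz$.

\smallskip
\textbf{Step 2.} We arrange that $Z$ is finite over $W$, and that its points above $Gw$ are exactly those of $Gz$.

For each $x\in Gz$, \cite[Tag 02LK]{Stacks} gives an affine Nisnevich neighborhood $(U_x,u_x)$ of $\psi(x)$ and an open subscheme of $Z\times_WU_x$ which is finite over $U_x$ and whose only point above $u_x$ is $x$. We may assume that $u_x$ is the only point of $U_x$ above $Gw$. Make the base change to $(\coprod U_x)^\natural$, using Lemma \ref{lem:weil}(2). We obtain $Z=F\sqcup F'$, where $F$ is finite over $W$ and its set of points above $Gw$ is $Gz$.

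The action morphism is finite locally free, so $GF'$ is open and closed in $Z$. It is invariant and disjoint from $Gz$. Removing it from $X$ gives the assertion.

\smallskip
\textbf{Step 3.} Over each point of $Gw$, the morphism $Z\to W\times_S\AA(V)$ is finite, unramified and radicial. It is therefore a closed immersion there \cite[Tag 04XV]{Stacks}. The cokernel of
\[
\cO_W\otimes\Sym(V^\vee)\longrightarrow\psi_*\cO_Z
\]
is an equivariant $\cO_W$-module of finite type. By Nakayama's lemma, its support misses $Gw$. Removing this support from $W$ gives \cond{P2}.

\smallskip
\textbf{Step 4.} The inclusion of $Z$ is now a section of the \'etale morphism $\varphi^{-1}(\varphi(Z))\to\varphi(Z)$, so it is an open immersion. Its complement is closed in $X$ and invariant. Removing it gives \cond{P4}.

If $\nu(z)=0$, finally replace $W$ by the invariant open neighborhood of $Gw$ which $e$ maps into what remains of $X$. Properties \cond{P1}--\cond{P4} survive this base change, and $e$ is the required section.
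\end{proof}

\section{Gabber's lemma for wild actions and for \texorpdfstring{$\mu_{p^r}$}{roots of unity}}\label{sec:proofs}

\subsection{The case of a finite group}

\begin{proof}[Proof of Theorems \ref{thm:geometric} and \ref{thm:general}]
Suppose first that $\varphi\colon X'\to W\times\AA(V)$ is a presentation at $z$. We show that all four conditions hold. The same morphism is a presentation for every invariant closed subscheme of $Z$ containing $z$, which gives \cond{D1}. The other three conditions are unchanged when $X$ is replaced by $X'$, so we assume that $X=X'$.

For \cond{D2}, restrict the parameters of the translation isotopy of $\hO_{X,z}$ to $V^K$. The resulting morphism $\Spec\kappa(z)[[t]]\to X$, followed by $\varphi$, is $t\mapsto(\psi(z),\nu(z)+t)$. Since $\varphi(Z)$ is finite over $W$, the preimage of $Z$ has finite length.

Write $\varphi(\bar z)=(w,v)$, so that $v\in V_\Omega^H$. Translating by $-v$ gives \cond{C1}, with $B=\hO_{W_\Omega,w}$. Let $C\subset X_\Omega$ be the fiber of $\psi$ over $w$. Then $C^K$ is smooth of dimension $\dim V^K$. Translations by $V_\Omega^K$ are $K$-equivariant, so $C^K(\Omega)\subseteq\Sigma_K$. The intersection $C^K\cap Z_\Omega$ is finite, and $\Sigma_K$ is smooth at $\bar z$ by Proposition \ref{prop:isotrivial}. Hence
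\[
\dim V^K+\dim_{\bar z}(Z_\Omega\cap\Sigma_K)\leq\dim_{\bar z}\Sigma_K,
\]
which is \cond{C2}.

We turn to the converse statements. A presentation for $G$ is also one for $S_z$. A presentation $X'\to W\times\AA(V)$ for $S_z$ induces the presentation
\[
G\times^{S_z}X'\longrightarrow G\times^{S_z}(W\times\AA(V))\simeq(G\times^{S_z}W)\times\AA(V)
\]
for $G$, and an equivariant section induces an equivariant section. So we may assume that $G=S_z$. Intersecting the translates of an affine open neighborhood of $z$, we are in Situation \ref{sit:local}.

Assume \cond{D1} and \cond{D2}. By \cond{D1}, after passing to a Nisnevich neighborhood, there is an equivariant \'etale morphism $(\psi,\nu)\colon X\to W\times\AA(V)$ with $z$ closed in its fiber over $W$. We may take $X$ and $W$ affine. Let $f_0,f\colon X'\to X$ be given by Proposition \ref{prop:moving}, and regard $X'$ as a neighborhood of $z$ through $f$. Proposition \ref{prop:improve}, applied to $(X',f^{-1}(Z))$ and $(\psi f_0,\nu f_0)$, gives a $V$-presentation of $(X,Z)$. Over a perfect field, \cond{C2} implies \cond{D2} by Corollary \ref{cor:C2D2}. This proves Theorem \ref{thm:general}.

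Finally, under the hypotheses of Theorem \ref{thm:geometric}, assume \cond{C1} and \cond{C2}. Proposition \ref{prop:etale} provides $(\psi,\nu)$ as above, with $\nu(z)=0$, and \cond{D2} holds by Corollary \ref{cor:C2D2}. The same argument now gives a presentation with an equivariant section.
\end{proof}

\begin{remark}
The conditions of Theorem \ref{thm:geometric} simplify in two cases.

(1) Let $\dim V=1$, and let $K$ be the kernel of $H$ on $V$. Only subgroups $K'\subseteq K$ impose a condition, and for these $\Sigma_K\subseteq\Sigma_{K'}$. All these germs are smooth, hence irreducible. So \cond{C2} holds if and only if $Z$ does not contain the germ of $\Sigma_K$.

(2) Suppose that $H$ acts linearly on $\hO_{X_\Omega,\bar z}$ in suitable coordinates. This holds in every characteristic if $X$ is a representation, or if $G$ permutes the factors of a power of a smooth variety. By Lemma \ref{lem:artin}, $(X_\Omega,\bar z)$ and $(\AA(T_{\bar z}X_\Omega),0)$ have a common $H$-equivariant \'etale neighborhood. Translations then show that $\Sigma_K=X^K(\Omega)$ near $\bar z$. Condition \cond{C1} says that $V_\Omega$ is a direct summand of the $H$-module $T_{\bar z}X_\Omega$.
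\end{remark}

\subsection{The case of \texorpdfstring{$\mu_{p^r}$}{roots of unity}}

\begin{theorem}\label{thm:mu}
Let $S$ be any scheme, and let $\mu_{p^r}$ act on a smooth $S$-scheme $X$. Let $Z\subset X$ be an invariant closed subscheme, let $z\in Z$ lie above $s\in S$, and let
\[
1\leq c\leq\dim_zX_s-\dim_zZ_s.
\]
Then $(X,Z)$ admits a $V$-presentation at $z$ for some sum $V$ of $c$ characters. If $c=1$ and $p$ is invertible in $\kappa(s)$, one can arrange that $V$ is trivial or that $\psi$ has an equivariant section.
\end{theorem}

\begin{proof}
We may assume that $S$ is affine and, by Lemma \ref{lem:weil}, that $X$ is affine. Apply Proposition \ref{prop:mu} with $d=\dim_zX_s-c$, and then Proposition \ref{prop:improve} with $W=\AA(V')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Combine Theorem \ref{thm:failure} with the case $S=\Spec k$, $c=1$ of Theorem \ref{thm:mu}.
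\end{proof}

\end{document}
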